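\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\title[Kashaev and quantum hyperbolic link invariants]{A short proof that the Kashaev and quantum hyperbolic link invariants coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Baseilhac and Benedetti that the quantum hyperbolic invariants of links in the $3$-sphere are the Kashaev invariants. We compute the quantum hyperbolic state sum on a triangulation attached to a closed braid, and let all the vertices on the link tend to one point of the Riemann sphere. The state sum is unchanged, and its terms converge to those of Kashaev's planar state sum. No Fourier transform or summation identity for quantum dilogarithms is needed.
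\end{abstract}

\maketitle

\section{Introduction}

This paper compares two families of invariants of a link $L$ in $S^3$, for odd integers $N>1$:
\begin{enumerate}
\item the \emph{Kashaev invariants} $\langle L\rangle_N$, computed from an R-matrix on a diagram of $L$ \cite{K2};
\item the \emph{quantum hyperbolic} (QH) \emph{invariants} $\Hh_N(L)$, computed from matrix dilogarithms on a triangulation of $(S^3,L)$ \cite{Top,GT}.
\end{enumerate}
The latter are defined only up to a $2N$th root of unity, and we write $=_N$ for equality up to such a factor. We give a new proof of the main result of \cite{BB}:

\begin{teo}\label{main}
Let $L$ be any link in $S^3$ and $N>1$ any odd integer. Then $\Hh_N(L)=_N\langle L\rangle_N$.
\end{teo}

The orientation conventions are discussed in Remark \ref{mirror}. By Murakami--Murakami \cite{MM}, $\langle L\rangle_N$ is also a value of the normalized $N$th colored Jones polynomial; a simpler proof of their R-matrix identity was recently given in \cite{M}.

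A first form of Theorem \ref{main} is due to Kashaev \cite[Theorem 1]{K2}. It concerns his differently normalized state sums \cite{K1}, and rests on the partition function of a ball made of nine tetrahedra, whose value is stated there without the computation. The proof in \cite{BB} fixes the cross-ratios, applies a discrete Fourier transform, and builds enhanced Yang-Baxter operators out of ``braiding'' and ``wall'' tensors. It then shows that conjugation by the walls turns the braiding into Kashaev's R-matrix, by means of summation and transformation formulas for cyclic hypergeometric series.

We use essentially the same triangulation, with two changes. First, we order the vertices of every tetrahedron so that the two vertices lying off the link come first. Each matrix dilogarithm then splits into a phase, which is easily summed out, and a function of the difference of two indices on the diagram. This removes the Fourier transform. Second, we let the cross-ratios vary. The state sum does not depend on them, so we may send all the moduli $w_0$ to $1$ at once. In this limit each wall but one becomes a Kronecker symbol and each crossing becomes Kashaev's R-matrix, as one sees by counting the powers of a small parameter. This removes the conjugation. The only sum that we have to evaluate is the sum of the powers of a root of unity.

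Several ingredients are borrowed. The triangulation comes from \cite[Example 4.3]{Top} and \cite[\S 2.3]{BB}, and we describe it through the face-centered bipyramids of Adams \cite{Ad}. Our charges extend those of \cite{K2} at crossings, and are analogous to the Yang-Baxter charges of \cite{BB}. Real $N$th roots are already used in \cite{K2}. It is also known that Kashaev's R-matrix is a degenerate product of four quantum dilogarithms; see \cite[\S 6.7]{BB}, \cite{HI}, and the pinched limit of \cite{MR}. Our contribution is to perform this degeneration on the closed state sum, walls included.

We quote only the two results which say that the invariants are well defined (Theorems \ref{QHinv} and \ref{Kinv}), and use no lemma of \cite{BB}. The triangulation is built in Section \ref{QH} and Theorem \ref{main} is proved in Section \ref{compare}. Two short manipulations of formulas are left to Section \ref{compute}.

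\medskip

\noindent{\bf Notations.} We fix $N=2m+1>1$ and $\zeta=\exp(2\pi\sqrt{-1}/N)$. The residue of an integer $n$ in $\Ii_N=\{0,\dots,N-1\}\cong\Z/N\Z$ is $[n]$, and $\delta(n)$ is $1$ if $[n]=0$ and $0$ otherwise. The logarithm has imaginary part in $(-\pi,\pi]$. For $\nu\in\Ii_N$ we put $(q)_\nu=\prod_{j=1}^{\nu}(1-q^j)$, so that
\begin{equation}\label{prodN}
(\zeta)_\nu\,(\zeta^{-1})_{N-1-\nu}=\prod_{j=1}^{N-1}(1-\zeta^j)=N.
\end{equation}
When $=_N$ relates two tensors, the root of unity does not depend on the indices.

\section{Quantum hyperbolic link invariants}\label{QH}

\subsection{QH triangulations and state sums}\label{defQH}
We recall the definitions of \cite{Top,GT} for the trivial flat bundle on $S^3$. Let $T$ be a triangulation of $S^3$, possibly singular, in which every edge has distinct endpoints. Let $H$ be a subcomplex which is a link isotopic to $L$ and contains all the vertices. A \emph{QH triangulation} $\Tt$ of $(S^3,L)$ is such a pair $(T,H)$ with the following data.

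\smallskip

(D1) A \emph{branching}, that is, an orientation of the edges which induces a total order $v_0,v_1,v_2,v_3$ on the vertices of each tetrahedron $\Delta$. The \emph{sign} $\eps=\pm1$ of $\Delta$ is $+1$ when $(v_0v_1,v_0v_2,v_0v_3)$ is a positive frame. The face opposite to $v_r$ is $F_r$. The quantities with indices $0$, $1$, $2$ below are attached respectively to the pairs of edges
\[
\{v_0v_1,\ v_2v_3\},\qquad \{v_1v_2,\ v_0v_3\},\qquad \{v_0v_2,\ v_1v_3\}.
\]

(D2) An injective map $z$ from the vertices of $T$ to $\C\cup\{\infty\}$. With $z_r=z(v_r)$, it gives each tetrahedron the \emph{moduli}
\[
w_0=\frac{(z_2-z_1)(z_3-z_0)}{(z_2-z_0)(z_3-z_1)},\qquad w_1=\frac1{1-w_0},\qquad w_2=\frac1{1-w_1}.
\]
One has $w_0w_1w_2=-1$, and the product of the $w_j^{\eps}$ around any edge is $1$. (The value $\infty$ is harmless, since $z$ matters only up to M\"obius transformations.)

\smallskip

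(D3) A \emph{flattening}: integers $f_j$ such that the numbers $\ell_j=\log w_j+\pi\sqrt{-1}f_j$ have sum $0$ in each tetrahedron, and the $\eps\ell_j$ have sum $0$ around each edge.

\smallskip

(D4) A \emph{charge}: integers $c_j$ with sum $1$ in each tetrahedron, sum $0$ around each edge of $H$, and sum $2$ around every other edge.

\smallskip

For a tetrahedron of $\Tt$ put
\begin{equation}\label{roots}
w_j'=\exp\Big(\frac{\log w_j+\pi\sqrt{-1}(N+1)(f_j-\eps c_j)}{N}\Big),\qquad X=w_0',\quad Y=\frac1{w_1'}.
\end{equation}
Then $X^N+Y^N=1$, so the first of the functions
\[
\omega(X,Y|n)=\prod_{j=1}^{n}\frac{Y}{1-X\zeta^j},\qquad
h(X)=\prod_{j=1}^{N-1}\frac{(1-X\zeta^{-j})^{j/N}}{(1-\zeta^{-j})^{j/N}}
\]
is $N$-periodic in $n$. A \emph{state} $s$ labels each $2$-face of $T$ by an element of $\Ii_N$. Let $s_r$ be the label of the face $F_r$ of $\Delta$, and put $n=s_2-s_3$. The entry of the \emph{matrix dilogarithm} of $\Delta$ selected by $s$ is
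\begin{equation}\label{dilog}
\Rr_N(\Delta,s)=G_\Delta(s)\,(X^{-c_1}Y^{-c_0})^{m}\times
\begin{cases}
h(X)\,\omega(X,Y|n)&\text{if }\eps=+1,\\[4pt]
\dfrac{1-X^N}{N(1-X)\,h(X)\,\omega(X/\zeta,Y|n)}&\text{if }\eps=-1,
\end{cases}
\end{equation}
where
\[
G_\Delta(s)=\zeta^{\eps(s_0s_3+(m+1)s_3^2)}\,\delta(s_2+s_0-s_1).
\]
If $T$ has $V$ vertices, the \emph{QH state sum}, normalized as in \cite{BB}, is
\[
\Hh_N(\Tt)=N^{-(V-2)}\sum_s\prod_\Delta\Rr_N(\Delta,s).
\]

\begin{teo}[\cite{Top}, {\cite[\S 2.2.2]{GT}}]\label{QHinv}
Up to $=_N$, the number $\Hh_N(\Tt)$ is the same for all QH triangulations $\Tt$ of $(S^3,L)$.
\end{teo}

This common value is $\Hh_N(L)$. The cohomological conditions on $f$ and $c$ in the general theorem are empty here, as $H^1(S^3;\Z/2\Z)=0$.

\subsection{From closed braids to triangulations}\label{triang}
Write $L$ as the closure of a braid word $\Bb$ on $p\geq2$ strands in which each generator occurs, with either sign. This can be arranged by stabilizing and inserting words $\sigma_r\sigma_r^{-1}$. We draw $\Bb$ from bottom to top and close it on the right. The resulting oriented diagram $\Dd\subset S^2$ is connected, so its regions are open disks.

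Let $C$ be the number of crossings. We call \emph{arcs} the $2C$ edges of the underlying $4$-valent graph, and \emph{legs} its half-edges. Each leg is over or under, and incoming or outgoing, at its crossing. A \emph{corner} is a pair $(\lambda,\lambda')$ of legs at a crossing such that $\lambda'$ follows $\lambda$ counterclockwise. The \emph{bottom corner} is the one formed by the two incoming legs. The arcs which close the braid, at positions $1,\dots,p$ from left to right, are $A_1,\dots,A_p$.

View $S^3$ as $(S^2\times\R)\cup\{V_-,V_+\}$, with the product orientation, and place $L$ so that it projects to $\Dd$, as seen from $V_+$. Over each crossing, $L$ has a lower point $v_-$ and an upper point $v_+$. The vertices of $T$ are $V_\pm$ and these $2C$ points. Its edges are:
\begin{itemize}
\item one \emph{link edge} over each arc, oriented as $L$;
\item over each crossing, the \emph{crossing edge} $[v_-,v_+]$ and the two \emph{rays} $[V_-,v_-]$ and $[V_+,v_+]$, which together make up the vertical line;
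\item one \emph{diagonal} for each leg, drawn in the vertical strip over its arc, of the form $[V_+,v_-]$ for an under leg and $[V_-,v_+]$ for an over leg;
\item one \emph{axis} $[V_-,V_+]$ for each region, the vertical line through an interior point.
\end{itemize}
The strip over an arc is thus cut into four triangles. Two of them join the link edge to $V_+$ and to $V_-$. The other two lie at the legs, and are of the form $(V_+,v_-,v_+)$ for an under leg and $(V_-,v_-,v_+)$ for an over leg.

The strips cut $S^3$ into balls, one over each region. The boundary of such a ball is the suspension, with poles $V_\pm$, of the polygon which goes round the region alternately along link edges and crossing edges. We triangulate the ball as the join of this polygon with the axis. This defines $T$. A strand changes position at a crossing while an arc does not, so every link edge has distinct endpoints; the other edges clearly do.

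Orient the edges as they are written above. This is a branching, in which every tetrahedron reads
\[
(v_0,v_1,v_2,v_3)=(V_-,V_+,a,b)
\]
for a link edge or crossing edge $[a,b]$. Its sign is $+1$ exactly when $[a,b]$ runs along the polygon with the region on its left. The tetrahedra and faces are arranged as follows.

\smallskip

(T1) Each arc has two tetrahedra, which form its \emph{wall}. The left one is positive and the right one is negative. They share their faces $F_0$ and $F_1$.

\smallskip

(T2) Each corner $(\lambda,\lambda')$ has one tetrahedron $(V_-,V_+,v_-,v_+)$, which is positive exactly when $\lambda$ is over. The two corners adjacent to an under leg share their face $F_0$, and the two adjacent to an over leg share their face $F_1$.

\smallskip

(T3) The faces $F_3=(V_-,V_+,a)$ and $F_2=(V_-,V_+,b)$ contain an axis, and we call them \emph{radial}. There is one on each side of each leg, separating a wall tetrahedron from a corner tetrahedron. In a wall tetrahedron $F_3$ lies at the initial leg of the arc and $F_2$ at the final leg. In a corner tetrahedron $F_3$ lies at the under leg and $F_2$ at the over leg.

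\smallskip

Finally, in the left tetrahedron $(V_-,V_+,a,b)$ of the wall of $A_1$, replace the edge $[a,b]$ of $L$ by the path $a,V_-,V_+,b$. This is an isotopy across the faces $F_1$ and $F_2$. The resulting link $H$ contains all the vertices of $T$.

\subsection{A family of QH triangulations}\label{family}
Give each tetrahedron the charge
\[
(c_0,c_1,c_2)=(2\alpha,\ 2\beta,\ 1-2\alpha-2\beta),
\]
where $\alpha=\beta=0$ except in the following cases:
\begin{itemize}
\item $\alpha=1$ at the bottom corner of each crossing;
\item $\beta=1$ at the corner of each crossing formed by the incoming over leg and the outgoing under leg;
\item $\alpha=1$ on the right of $A_1,\dots,A_p$, and $\alpha=-1$ on the left of $A_2,\dots,A_p$.
\end{itemize}

\begin{lem}\label{charge}
These integers satisfy {\rm (D4)}.
\end{lem}

\begin{proof}
The link edges, crossing edges and axes carry $c_0=2\alpha$. The total is $2$ at a crossing edge. It is $0$ at a link edge, except at the one over $A_1$, which is not in $H$ and has total $2$. A region lying between two consecutive positions of the braid contains exactly one bottom corner. If it runs between $A_r$ and $A_{r+1}$, the contributions of these two arcs cancel. So its axis has total $2$. The two remaining regions contain no bottom corner. The one on the right of $A_p$ has total $2$. The one on the left of $A_1$, whose axis is in $H$, has total $0$.

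Now consider the two rays and four diagonals at a crossing. In a corner tetrahedron, $c_1$ lies on the diagonals of the two legs and $c_2$ on the two rays. Hence the four corners contribute $2$ to the diagonals of the incoming over leg and of the outgoing under leg, $0$ to the other two diagonals, and $4-2-2=0$ to each ray.

In a wall tetrahedron $c_1=0$, and $c_2$ lies on $[V_-,a]$ and $[V_+,b]$. A wall contributes $2$ to each of these two edges, except for the wall of $A_1$, which contributes $0$. At a given crossing the edges concerned are the ray $[V_-,v_-]$ for the outgoing under leg, the ray $[V_+,v_+]$ for the incoming over leg, and the diagonals of the other two legs. These are precisely the four edges that received $0$ from the corners. So all rays and diagonals have total $2$, except for the two edges $[V_-,a]$ and $[V_+,b]$ of $H$, which have total $0$.
\end{proof}

Number the $2C$ vertices on $L$ in any way. For $\tau>0$, let $z$ take the value $e^{r\tau}$ at the $r$th of them, and put $z(V_-)=0$ and $z(V_+)=\infty$. The tetrahedron $(V_-,V_+,a,b)$ then has $w_0=z(b)/z(a)$, and all the moduli are real. Put $f_j=0$ if $w_j>0$ and $f_j=-1$ if $w_j<0$. Then $\ell_j=\log|w_j|$, so (D3) follows from the multiplicative relations in (D2). We obtain a QH triangulation $\Tt_\tau$ of $(S^3,L)$ for every $\tau>0$.

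As $N$ is odd, each tetrahedron determines \emph{real} numbers $x,y$ by
\[
x^N=z(b)/z(a),\qquad y^N=1-x^N .
\]
They depend only on the edge $[a,b]$, so they are the same throughout a wall or a crossing. We have $x>0$ and $y\neq0$, and
\begin{equation}\label{limxy}
x\to1,\qquad y\to0\qquad\text{as }\tau\to0 .
\end{equation}

\section{QH and Kashaev's state sums}\label{compare}

\subsection{The Kashaev invariant}\label{defK}
Label the legs of a crossing by $i,j,k,l\in\Ii_N$, counterclockwise from the bottom left. The crossing has sign $\eta=+1$ if the strand from $i$ to $k$ is over, and $\eta=-1$ otherwise. Put
\begin{equation}\label{nus}
\nu_1=[j-i-1],\qquad \nu_2=[k-j],\qquad \nu_3=[l-k],\qquad \nu_4=[i-l],
\end{equation}
\[
D_\pm=(\zeta^{\pm1})_{\nu_1}(\zeta^{\mp1})_{\nu_2}(\zeta^{\pm1})_{\nu_3}(\zeta^{\mp1})_{\nu_4}.
\]
The sum of the $\nu_r$ is nonnegative and congruent to $-1$ modulo $N$, so it is at least $N-1$. Let $\theta=1$ if it equals $N-1$, and $\theta=0$ otherwise. Equivalently, $\theta=1$ exactly when $\nu_1+\nu_3<N$ and $\nu_2+\nu_4<N$. Kashaev's R-matrix and its inverse are
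\begin{equation}\label{RK}
R(-)^{l,k}_{i,j}=\frac{N\theta\,\zeta^{1+(l-j)(1+i-k)}}{D_+},\qquad
R(+)^{l,k}_{i,j}=\frac{N\theta\,\zeta^{-1+(k-i)(1+l-j)}}{D_-};
\end{equation}
see \cite[(2.12), (2.15)]{K2}, \cite[\S4]{MM} and, for the constant in $R(+)$, \cite[(1.2)]{Hi}. Attaching $R(\eta)$ to each crossing of sign $\eta$ gives an endomorphism $R(\Bb)$ of $(\C^N)^{\otimes p}$, with lower indices at the bottom of the braid. The enhancement of \cite{MM} is $\zeta^{m+1}$ times the cyclic shift of the basis of $\C^N$. So the partial trace which closes all the strands but the first is, up to a power of $\zeta$,
\[
K(\Bb)^{l}_{i}=\sum_{t_2,\dots,t_p\in\Ii_N}R(\Bb)^{\,l,\ t_2,\ \dots,\ t_p}_{\,i,\ t_2+1,\ \dots,\ t_p+1}.
\]

\begin{teo}[{\cite[\S\S 1, 4]{MM}}]\label{Kinv}
The matrix $K(\Bb)$ is scalar. After multiplication by a power of $\zeta$ determined by $p$ and the writhe of $\Bb$, this scalar depends only on $L$.
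\end{teo}

The normalized scalar is $\langle L\rangle_N$, so $K(\Bb)=_N\langle L\rangle_N\,\mathrm{Id}$. We need the following form of \eqref{RK}, without quadratic phases. It is the one used by Ohtsuki \cite{O}, and is checked in Section \ref{proofR}.

\begin{lem}\label{Rform}
We have $R(-)^{l,k}_{i,j}=N\theta\,\zeta^{1+k-j}/D_-$ and $R(+)^{l,k}_{i,j}=N\theta\,\zeta^{-1+l-i}/D_+$.
\end{lem}

\begin{remark}\label{mirror}
We attach $R(-)$ to negative crossings as in \cite{K2}, and take the signs of tetrahedra from \cite{Top,GT}. Reversing either convention replaces $L$ by its mirror image $\overline L$ on the corresponding side of Theorem \ref{main}. The opposite signs of tetrahedra are used in \cite{BB}, where the theorem accordingly reads $\langle L\rangle_N=_N\Hh_N(\overline L)$.
\end{remark}

\subsection{Reduction to a planar state sum}
On $\Tt_\tau$, the two cases of \eqref{dilog} merge into one formula, which we derive in Section \ref{proofW}.

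\begin{lem}\label{weight}
For every tetrahedron $\Delta$ of $\Tt_\tau$ we have $\Rr_N(\Delta,s)=_NG_\Delta(s)\,W_\Delta(s_2-s_3)$, where
\begin{equation}\label{W}
W_\Delta(n)=\kappa_\Delta\,\frac{\zeta^{\beta n}\;y^{\,\nu-(N-1)\alpha}}{\prod_{j=1}^{\nu}(1-x\zeta^{\eps j})},\qquad \nu=[\eps n-\alpha].
\end{equation}
The factor $\kappa_\Delta$ does not depend on $n$, and tends to $1$ as $\tau\to0$.
\end{lem}

A \emph{labelling} $t$ assigns an element of $\Ii_N$ to each leg of $\Dd$. For a tetrahedron $\Delta$, let $t_a$ and $t_b$ be the labels of the legs at which its faces $F_3$ and $F_2$ lie, as in (T3).

\begin{prop}\label{planar}
We have $\Hh_N(\Tt_\tau)=_N Z(\tau)$, where
\[
Z(\tau)=N^{C}\sum_t\prod_\Delta W_\Delta(t_a-t_b).
\]
\end{prop}

\begin{proof}
The factors $W_\Delta$ involve only radial faces. Every other face belongs to a single wall or a single crossing. So we may fix the labels of the radial faces and sum the factors $G_\Delta$ separately over each wall and each crossing.

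At a wall, let $s_2,s_3$ be the radial labels on the left and $s_2',s_3'$ those on the right. By (T1) the sum is
\[
\sum_{s_0,s_1}\zeta^{s_0(s_3-s_3')+(m+1)(s_3^2-s_3'^2)}\,\delta(s_2+s_0-s_1)\,\delta(s_2'+s_0-s_1)
=N\,\delta(s_2-s_2')\,\delta(s_3-s_3').
\]
Thus only those states contribute in which the two radial faces at each leg $\lambda$ have the same label. We call this label $-t(\lambda)$, so that $s_2-s_3=t_a-t_b$.

Now consider a crossing. By (T2), the two corners adjacent to an under leg have opposite signs and the same $s_0$ and $s_3$. Hence the powers of $\zeta$ in the four factors $G_\Delta$ cancel in pairs. There remain the four conditions $s_1=s_0+s_2$, one for each pair formed by an under leg (which carries $s_0$) and an over leg (which carries $s_1$ and $s_2$). They force the two labels $s_0$ to be equal, and then determine the two labels $s_1$. So the sum is $N$.

There are $2C$ walls and $C$ crossings, and $V-2=2C$. The total power of $N$ is therefore $N^{-2C}N^{2C}N^{C}=N^C$.
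\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix a labelling and let $\tau\to0$. By \eqref{limxy}, the denominator in \eqref{W} tends to $(\zeta^\eps)_\nu$, which is not zero since $\nu<N$. So it suffices to add up the exponents of $y$ over each wall and each crossing.

\smallskip

\emph{The walls other than that of $A_1$.} Here $\alpha=-\gamma$ on the left and $\alpha=\gamma$ on the right, where $\gamma=1$ for $A_2,\dots,A_p$ and $\gamma=0$ for the other arcs. With $n=t_a-t_b$, the exponent of $y$ is
\[
[n+\gamma]+[-n-\gamma].
\]
It is positive unless both residues vanish. Hence the product of the two weights tends to $\delta(t_b-t_a-\gamma)$.

\smallskip

\emph{The wall of $A_1$.} Here $\alpha=0$ on the left and $\alpha=1$ on the right. The two values of $\nu$ are $[n]$ and $[-n-1]=N-1-[n]$, so the exponent of $y$ is $0$. By \eqref{prodN}, the product of the two weights tends to $1/N$, whatever the labels.

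\smallskip

\emph{The crossings.} At a corner $(\lambda,\lambda')$, properties (T2) and (T3) give $\eps n=t(\lambda')-t(\lambda)$, whichever leg is over. Label the legs by $i,j,k,l$ as in Section \ref{defK}. As $\alpha=1$ at the bottom corner only, the values of $\nu$ at the bottom, right, top and left corners are the numbers $\nu_1,\nu_2,\nu_3,\nu_4$ of \eqref{nus}. The exponent of $y$ is
\[
\nu_1+\nu_2+\nu_3+\nu_4-(N-1),
\]
which is $0$ if $\theta=1$ and positive if $\theta=0$. The four corners have signs $\eta,-\eta,\eta,-\eta$, so the product of the denominators tends to $D_\eta$. At the corner where $\beta=1$, the number $n$ is the label of the outgoing under leg minus that of the incoming over leg. This is $l-i$ if $\eta=+1$, and $k-j$ if $\eta=-1$. By Lemma \ref{Rform}, $N$ times the product of the four weights tends to $\zeta^{\eta}R(\eta)^{l,k}_{i,j}$.

\smallskip

Thus every term of the finite sum $Z(\tau)$ converges, the factor $N^C$ being shared among the crossings. In the limit, the label is constant along each arc inside the braid. It increases by $1$ along $A_2,\dots,A_p$, which lead from the top of the braid to the bottom. The two ends of $A_1$ carry independent labels, with weight $1/N$. By Theorem \ref{Kinv},
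\[
\lim_{\tau\to0}Z(\tau)=_N\frac1N\sum_{i,l\in\Ii_N}K(\Bb)^l_i=_N\langle L\rangle_N .
\]
On the other hand, Theorem \ref{QHinv} and Proposition \ref{planar} give $Z(\tau)^{2N}=\Hh_N(L)^{2N}$ for every $\tau>0$. Letting $\tau\to0$ we get $\langle L\rangle_N^{2N}=\Hh_N(L)^{2N}$, which is the theorem. \qed

\section{Tensor computations}\label{compute}

\subsection{Proof of Lemma \ref{Rform}}\label{proofR}
We may assume that $\theta=1$, so that the sum of the $\nu_r$ is the even number $N-1$. From $(\zeta)_\nu=(-1)^\nu\zeta^{\nu(\nu+1)/2}(\zeta^{-1})_\nu$ we get $D_+=\zeta^QD_-$, where, modulo $N$,
\begin{align*}
2Q&=\nu_1(\nu_1+1)-\nu_2(\nu_2+1)+\nu_3(\nu_3+1)-\nu_4(\nu_4+1)\\
&\equiv\big((j-i)^2-(k-j)^2+(l-k)^2-(i-l)^2\big)-(j-i)-(k-j)+(l-k)-(i-l)\\
&=2(i-k)(l-j)+2(l-k).
\end{align*}
As $N$ is odd, $Q\equiv(i-k)(l-j)+l-k$. Substituting in \eqref{RK} gives both formulas. \qed

\subsection{Proof of Lemma \ref{weight}}\label{proofW}
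With the flattening and charge of Section \ref{family}, formula \eqref{roots} gives
\[
X=x\zeta^{-\eps\alpha},\qquad Y=y\zeta^{\eps\beta},\qquad (X^{-c_1}Y^{-c_0})^m=_Nx^{-(N-1)\beta}\,y^{-(N-1)\alpha}.
\]
Put $\psi(n)=\omega(x,y|n)$. This function is $N$-periodic, and $\psi(n)/\psi(n-1)=y/(1-x\zeta^n)$. For all integers $r,r'$ we have
\[
\omega(x\zeta^r,y\zeta^{r'}|n)=\zeta^{r'n}\,\frac{\psi(n+r)}{\psi(r)},\qquad h(x\zeta^r)=_Nh(x)\,\psi(r).
\]
The first identity is clear. The second follows from $h(X\zeta)^N/h(X)^N=(1-X^N)/(1-X\zeta)^N$, which is obtained by shifting the index in the product defining $h$.

If $\eps=+1$, the last factor of \eqref{dilog} is therefore
\[
h(X)\,\omega(X,Y|n)=_Nh(x)\,\zeta^{\beta n}\,\psi(n-\alpha).
\]
This gives \eqref{W} with $\kappa_\Delta=x^{-(N-1)\beta}h(x)$.

If $\eps=-1$, then $(1-X^N)/(1-X)=y^{N-1}\psi(\alpha)/\psi(\alpha-1)$. Hence the last factor of \eqref{dilog} is, up to $=_N$,
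\[
\frac{\zeta^{\beta n}}{N\,h(x)}\cdot\frac{y^{N-1}}{\psi(n+\alpha-1)}.
\]
With $\nu=[-n-\alpha]$ we have $[n+\alpha-1]=N-1-\nu$, and so
\[
\frac{y^{N-1}}{\psi(n+\alpha-1)}=y^\nu\prod_{j=1}^{N-1-\nu}(1-x\zeta^j)=\frac{1-x^N}{1-x}\cdot\frac{y^\nu}{\prod_{j=1}^\nu(1-x\zeta^{-j})}.
\]
This gives \eqref{W} with
\[
\kappa_\Delta=\frac{x^{-(N-1)\beta}}{h(x)}\cdot\frac{1-x^N}{N(1-x)}.
\]
Finally, the numbers $1-\zeta^{-j}$ have positive real part, so $h$ is continuous at $1$, where it equals $1$. Thus $\kappa_\Delta\to1$ in both cases. \qed

\begin{thebibliography}{MM}

\bibitem[Ad]{Ad} C. Adams, \emph{Bipyramids and bounds on volumes of hyperbolic links}, arXiv:1511.02372.

\bibitem[BB1]{Top} S. Baseilhac, R. Benedetti, \emph{Quantum hyperbolic invariants of $3$-manifolds with $PSL(2,\C)$-characters}, Topology 43 (2004), 1373--1423.

\bibitem[BB2]{GT} S. Baseilhac, R. Benedetti, \emph{Classical and quantum dilogarithmic invariants of flat $PSL(2,\C)$-bundles over $3$-manifolds}, Geom. Topol. 9 (2005), 493--569.

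\bibitem[BB3]{BB} S. Baseilhac, R. Benedetti, \emph{The Kashaev and quantum hyperbolic link invariants}, arXiv:1101.1851.

\bibitem[H]{Hi} K. Hikami, \emph{Logarithmic correction of Kashaev's invariant}, RIMS K\^oky\^uroku 1279.

\bibitem[HI]{HI} K. Hikami, R. Inoue, \emph{Braiding operator via quantum cluster algebra}, arXiv:1404.2009.

\bibitem[K1]{K1} R. M. Kashaev, \emph{Quantum dilogarithm as a $6j$-symbol}, Mod. Phys. Lett. A 9 (1994), 3757--3768.

\bibitem[K2]{K2} R. M. Kashaev, \emph{A link invariant from quantum dilogarithm}, Mod. Phys. Lett. A 10 (1995), 1409--1418.

\bibitem[M]{M} C. McPhail-Snyder, \emph{A lift of Baxter's cyclic summation identity with applications to quantum topology}, arXiv:2611.16987.

\bibitem[MR]{MR} C. McPhail-Snyder, N. Reshetikhin, \emph{The holonomy braiding for $\mathcal U_\xi(\mathfrak{sl}_2)$ in terms of geometric quantum dilogarithms}, arXiv:2509.02354.

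\bibitem[MM]{MM} H. Murakami, J. Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. 186 (2001), 85--104.

\bibitem[O]{O} T. Ohtsuki, \emph{On the asymptotic expansion of the Kashaev invariant of the $5_2$ knot}, Quantum Topol. 7 (2016), 669--735.

\end{thebibliography}

\end{document}
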